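\documentclass[a4paper,12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A Short Proof of the Density Formula for the Random $\beta$-Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Kempton's formula for the invariant density of the random $\beta$-transformation. For a suitable test function the primitive does not see the jumps of the greedy and lazy maps, and invariance follows from the chain rule. A Lebesgue measure preserving natural extension, which was the main tool of the original proof, is then obtained as a consequence.
\end{abstract}

\section{Introduction}
Let $1<\beta<2$. Every $x\in[0,\frac{1}{\beta-1}]$ can be written as
\[
x=\sum_{i=1}^{\infty}a_i\beta^{-i},\qquad a_i\in\{0,1\},
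\]
usually in many ways. R\'enyi \cite{Renyi} showed that the map $x\mapsto\beta x \pmod 1$, which produces the greedy expansion, has an absolutely continuous invariant measure. Gelfond \cite{Gelfond} and Parry \cite{Parry} expressed its density as a series along the orbit of $1$.

To produce all expansions, Dajani and Kraaikamp \cite{DK} defined the random $\beta$-transformation $K_\beta$, which tosses a coin whenever both digits are available. Dajani and de Vries \cite{DdV} proved that $K_\beta$ has a unique absolutely continuous invariant probability measure and asked for its density. For a fair coin the answer was found by Kempton \cite{Kempton}. The purpose of this article is to prove his formula in a few lines of calculus.

Section \ref{random} contains the definitions and the statement. In section \ref{greedy} we illustrate the method on the greedy map, and in section \ref{proof} we prove the theorem, including existence and uniqueness of the measure. The proof is complete at that point. Section \ref{extension} deduces a natural extension from it, and section \ref{comments} treats larger bases and biased coins.

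\subsection{Earlier Proofs}
Kempton's proof extends the tower construction of Dajani, Kraaikamp and Solomyak \cite{DKS}. He builds a tower and its mirror image, exchanges infinitely many pieces between them to correct the dynamics, and projects Lebesgue measure. Suzuki \cite{Suzuki} later found the density for every biased coin by solving the fixed point equation of the Perron--Frobenius operator. Kalle and Maggioni \cite{KM}, following Kopf \cite{Kopf}, obtained invariant densities for a large class of random piecewise linear maps from the kernel of a matrix, and recovered Kempton's formula as an example.

The operator approach is the closest to ours. To verify a series of Parry's type in this way, one computes the image of the indicator of an interval, finds a shifted copy of the series together with extra terms involving digits, and sums the extra terms using an expansion of the starting point. See \cite[Theorem 3.1]{Suzuki2} and \cite[Section 4]{HKZ} for recent instances. We keep the shift of the series, which goes back to Parry, and the reflection symmetry, which is used in \cite{DdV,Kempton}. Our contribution is a choice of test functions for which the extra terms never arise. There is then no operator to compute on indicators, no digit series to sum and no linear system to solve.

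\section{The Random $\beta$-transformation}\label{random}
Put $M=\frac1{\beta-1}$ and $I=[0,M]$, and let $\lambda$ be Lebesgue measure. The lazy map $G_0$ and the greedy map $G_1$ of $I$ are
\[
G_0(x)=\begin{cases}\beta x& x\le M/\beta\\ \beta x-1& x>M/\beta\end{cases},
\qquad
G_1(x)=\begin{cases}\beta x& x<1/\beta\\ \beta x-1& x\ge 1/\beta\end{cases}.
\]
Both fix $0$. The map $G_1$ has a single jump, from $1$ to $0$, and $G_0$ has a single jump, from $M$ to $M-1$. Since $\beta M-1=M$, they are mirror images:
\begin{equation}\label{mirror}
G_i(M-x)=M-G_{1-i}(x)\qquad (x\in I,\ i=0,1).
\end{equation}
For $w\in\{0,1\}^n$ write $G_w=G_{w_n}\circ\cdots\circ G_{w_1}$, the empty word giving the identity.

Let $\Omega=\{0,1\}^{\mathbb N}$, with shift $\sigma$ and $(\frac12,\frac12)$ Bernoulli measure $m$. The maps $G_0$ and $G_1$ agree outside $S=[1/\beta,M/\beta]$. The random $\beta$-transformation and the associated skew product act on $\Omega\times I$ by
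\[
K_\beta(\omega,x)=\begin{cases}(\sigma\omega,G_{\omega_1}x)&x\in S\\ (\omega,G_0x)&x\notin S\end{cases},
\qquad R_\beta(\omega,x)=(\sigma\omega,G_{\omega_1}x).
\]

Throughout, a \emph{test function} is a bounded Borel function, and integrals without limits are over $I$ with respect to $\lambda$. For a test function $\varphi$ on $I$ let
\[
P\varphi=\tfrac12(\varphi\circ G_0+\varphi\circ G_1).
\]
We call $h\in L^1(I)$ \emph{stationary} if $\int(P\varphi-\varphi)h=0$ for every test function $\varphi$. As observed in \cite[Lemma 1]{DdV}, a probability density $h$ is stationary if and only if $m\times h\lambda$ is invariant under $K_\beta$, and the same holds for $R_\beta$. Indeed, compose a product $\theta(\omega)\varphi(x)$ with either map and integrate over $\omega$. Since $\omega_1$ and $\sigma\omega$ are independent, the result is $P\varphi(x)\int_\Omega\theta\,dm$.

The following is the main theorem of \cite{Kempton}, where $G_w$ is denoted by $R^n_{\beta,w}$. We include in the statement the existence and uniqueness result from \cite{DdV} which defines the measure.

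\begin{theorem}\label{main}
There is exactly one absolutely continuous probability measure $\mu_\beta$ on $I$ for which $m\times\mu_\beta$ is $K_\beta$-invariant. Its density is
\[
\rho_\beta=C\sum_{n=0}^\infty\frac1{(2\beta)^n}\sum_{w\in\{0,1\}^n}\left(\chi_{[0,G_w(1)]}+\chi_{[G_w(M-1),M]}\right),
\]
where $C>0$ is a normalising constant.
\end{theorem}

The $n$th term of the series is at most $2\beta^{-n}$, so the series converges uniformly and may be integrated term by term.

\section{The Greedy Map}\label{greedy}
The idea is easiest to see for $T(x)=\beta x\pmod 1$ on $[0,1]$ and Parry's density $h=\sum_{n\ge0}\beta^{-n}\chi_{[0,T^n(1)]}$. If $\varphi$ has primitive $\Phi(t)=\int_0^t\varphi$, then
\[
\int_0^1\varphi h=\sum_{n=0}^\infty\beta^{-n}\Phi(T^n(1)).
\]
In checking invariance we may subtract a constant from $\varphi$, and so assume that $\Phi(1)=\Phi(0)=0$. Then $\Phi\circ T$ is continuous, and the chain rule shows that $\varphi\circ T$ has primitive $\beta^{-1}\Phi\circ T$. Replacing $\varphi$ by $\varphi\circ T$ therefore just deletes the first term of the series. That term is $\Phi(1)=0$, so $h$ is invariant.

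In the random case there are two jumps to hide and only one constant to subtract. For a symmetric test function, however, the two conditions are the same.

\section{The Invariant Density}\label{proof}
Write $\varphi^*(x)=\varphi(M-x)$, and let
\[
f=\sum_{n=0}^\infty\frac1{(2\beta)^n}\sum_{w\in\{0,1\}^n}\chi_{[0,G_w(1)]}.
\]
By \eqref{mirror} we have $P(\varphi^*)=(P\varphi)^*$, and the series in Theorem \ref{main} is $f+f^*$.

\begin{lemma}\label{key}
If $\varphi$ is a test function with $\int_0^1\varphi=\int_{M-1}^M\varphi$, then $\int(P\varphi-\varphi)f=0$.
\end{lemma}

\begin{proof}
Let $\Phi(t)=\int_0^t\varphi$. Since $P^n\Phi(1)=2^{-n}\sum_{w\in\{0,1\}^n}\Phi(G_w(1))$, every test function satisfies
\begin{equation}\label{series}
\int\varphi f=\sum_{n=0}^\infty\beta^{-n}P^n\Phi(1).
\end{equation}
Subtracting a constant from $\varphi$ does not change $P\varphi-\varphi$, so we may assume that both integrals in the hypothesis vanish. Thus $\Phi(1)=\Phi(0)=0$ and $\Phi(M)=\Phi(M-1)$, that is, $\Phi$ takes equal values at the two ends of each jump. Hence $\Phi\circ G_i$ is continuous, and so Lipschitz, on $I$. It vanishes at $0$ and has derivative $\beta\,\varphi\circ G_i$ almost everywhere. Therefore $\int_0^tP\varphi=\beta^{-1}P\Phi(t)$, and \eqref{series} applied to $P\varphi$ gives
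\[
\int(P\varphi)f=\sum_{n=0}^\infty\beta^{-n-1}P^{n+1}\Phi(1)=\int\varphi f-\Phi(1)=\int\varphi f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For any test function $\varphi$, the symmetric function $u=\varphi+\varphi^*$ satisfies the hypothesis of Lemma \ref{key}. So
\[
\int(P\varphi-\varphi)(f+f^*)=\int(Pu-u)f=0.
\]
Thus $f+f^*$ is stationary. It is bounded and at least $\chi_{[0,1]}$, so it can be normalised to a probability density. Uniqueness is known from \cite{DdV}. It also follows from the next lemma, because the difference of two stationary probability densities is stationary and has integral zero.
\end{proof}

The remaining argument is of the classical kind associated with Knopp's lemma, compare \cite{Renyi}.

\begin{lemma}\label{unique}
If $h\in L^1(I)$ is stationary, then $h>0$ almost everywhere or $h\le0$ almost everywhere.
\end{lemma}

\begin{proof}
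Let $A=\{h>0\}$. Then $\int_Ah=\int(P\chi_A)h\le\int_A(P\chi_A)h$, which forces $P\chi_A=1$ almost everywhere on $A$. Hence $\chi_A\le\chi_A\circ G_i$ almost everywhere for $i=0,1$.

The contractions $s_i(x)=(x+i)/\beta$ satisfy $G_i\circ s_i=\mathrm{id}$ on $I$ and $s_0(I)\cup s_1(I)=I$. The first property gives $\chi_A\circ s\le\chi_A$ almost everywhere for $s=s_0,s_1$, and so for every composition $s$ of these maps. Integrating,
\[
\frac{\lambda(A\cap s(I))}{\lambda(s(I))}\le\frac{\lambda(A)}{\lambda(I)}.
\]
By the second property, each point of $I$ lies in arbitrarily short intervals $s(I)$. If $\lambda(A)>0$, let these shrink to a Lebesgue density point of $A$. The left side tends to $1$, so $\lambda(A)=\lambda(I)$.
\end{proof}

\section{A Natural Extension}\label{extension}
In \cite{Kempton} the density is deduced from a Lebesgue measure preserving natural extension of $R_\beta$. We can now go in the other direction, by cutting and stacking the region under the graph of $\rho_\beta$ in the manner of a generalised baker's transformation \cite{Bose}. Let
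\[
X=\{(\omega,x,y)\in\Omega\times I\times\mathbb R:0\le y<\rho_\beta(x)\},
\]
with the probability measure $\tilde\lambda=(m\times\lambda\times\lambda)|_X$, and let $\pi(\omega,x,y)=(\omega,x)$. For $a=(i,d)\in\{0,1\}^2$ put
\[
J_a=\{x\in I:G_i(x)=\beta x-d\},\qquad r_a=\frac1{2\beta}(\chi_{J_a}\rho_\beta)\circ s_d,\qquad v_a=\sum_{b<a}r_b,
\]
where the four pairs are ordered lexicographically. On the piece $X_a$ of $X$ where $\omega_1=i$ and $x\in J_a$, define
\[
\psi(\omega,x,y)=\left(\sigma\omega,\ \beta x-d,\ v_a(\beta x-d)+\frac y{2\beta}\right).
\]

\begin{theorem}
The system $(X,\psi,\tilde\lambda)$ is a natural extension of $(\Omega\times I,R_\beta,m\times\mu_\beta)$.
\end{theorem}

\begin{proof}
A change of variables gives $\int(P\varphi)\rho_\beta=\int\varphi\sum_ar_a$, so stationarity says that $\sum_ar_a=\rho_\beta$ almost everywhere. The four layers
\[
\{(\omega,x,y):v_a(x)\le y<v_a(x)+r_a(x)\}
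\]
therefore partition $X$ up to a null set. The map $\psi$ takes $X_a$ bijectively onto the $a$th layer. It preserves measure by Fubini's theorem, since it scales the three coordinates by $2$, $\beta$ and $\frac1{2\beta}$. So $\psi$ is invertible almost everywhere and preserves $\tilde\lambda$. Also $\pi\circ\psi=R_\beta\circ\pi$, and $\pi$ sends $\tilde\lambda$ to $m\times\mu_\beta$.

It remains to see that the maps $\pi\circ\psi^{-k}$, $k\ge0$, generate the $\sigma$-algebra of $X$. The last coordinate of $\psi$ has the form $V(\omega,x)+\frac y{2\beta}$ with $V$ bounded and Borel. Since $y$ is bounded on $X$, iteration gives
\[
y=\sum_{k=1}^\infty(2\beta)^{1-k}\,V\big(\pi\circ\psi^{-k}(\omega,x,y)\big)
\]
almost everywhere, as required.
\end{proof}

This map is not literally Kempton's tower map, but natural extensions are unique up to isomorphism \cite{Rokhlin}.

\section{Further Comments}\label{comments}
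The method uses very little about the maps, and it also applies in the wider setting of \cite{Suzuki}.

\medskip
\noindent{\bf Larger bases.} For non-integer $\beta>2$ take $M=\lfloor\beta\rfloor/(\beta-1)$, let $G_1(x)=\beta x-\min\{\lfloor\beta x\rfloor,\lfloor\beta\rfloor\}$, define $G_0$ by \eqref{mirror}, and let $S$ be the set where the two maps differ. Every jump of $G_1$ is still from $1$ to $0$, so the proof of stationarity is unchanged. In Lemma \ref{unique} use all the maps $s_d$ with $0\le d\le\lfloor\beta\rfloor$. As $M<2$, at most two digits are available at any point, so $s_d(x)$ is sent to $x$ by $G_0$ or by $G_1$. This is all that the argument needs, and Theorem \ref{main} holds as stated.

\medskip
\noindent{\bf Biased coins.} Let $0<p<1$ and $P_p\varphi=p\,\varphi\circ G_1+(1-p)\,\varphi\circ G_0$. Define $f_p$ like $f$, with $2^{-n}$ replaced by the probability of the word $w$. Both lemmas hold for $P_p$ and $f_p$ with the same proofs. Since $(P_p\varphi)^*=P_{1-p}(\varphi^*)$, Lemma \ref{key} also holds for $P_p$ and $f_{1-p}^*$. Its hypothesis defines a hyperplane of test functions, so stationarity of
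\[
h=af_p+bf_{1-p}^*
\]
is a single homogeneous linear equation in $(a,b)$, and has a nonzero solution. The functions $f_p$ and $f_{1-p}^*$ are nonnegative, nonconstant and monotone in opposite directions, so $h\ne0$. By Lemma \ref{unique}, $h$ is a multiple of the invariant density. For a fair coin, symmetry solves the equation for us and gives $a=b$.

\begin{thebibliography}{99}

\bibitem{Bose}
C.~J. Bose.
\newblock Generalized baker's transformations.
\newblock {\em Ergodic Theory Dynam. Systems}, 9:1--17, 1989.

\bibitem{DdV}
K.~Dajani and M.~de~Vries.
\newblock Invariant densities for random $\beta$-expansions.
\newblock {\em J. Eur. Math. Soc.}, 9:157--176, 2007.

\bibitem{DK}
K.~Dajani and C.~Kraaikamp.
\newblock Random $\beta$-expansions.
\newblock {\em Ergodic Theory Dynam. Systems}, 23:461--479, 2003.

\bibitem{DKS}
K.~Dajani, C.~Kraaikamp, and B.~Solomyak.
\newblock The natural extension of the $\beta$-transformation.
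\newblock {\em Acta Math. Hungar.}, 73:97--109, 1996.

\bibitem{Gelfond}
A.~O. Gelfond.
\newblock On a general property of number systems (in Russian).
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 23:809--814, 1959.

\bibitem{HKZ}
W.~Huang, V.~Komornik, and Y.~Zou.
\newblock Invariant measure for double base expansions.
\newblock arXiv:2605.08641, 2026.

\bibitem{KM}
C.~Kalle and M.~Maggioni.
\newblock Invariant densities for random systems of the interval.
\newblock {\em Ergodic Theory Dynam. Systems}, 42:141--179, 2022. arXiv:1805.11430.

\bibitem{Kempton}
T.~Kempton.
\newblock On the invariant density of the random $\beta$-transformation.
\newblock {\em Acta Math. Hungar.}, 142:403--419, 2014. arXiv:1303.1081.

\bibitem{Kopf}
C.~Kopf.
\newblock Invariant measures for piecewise linear transformations of the interval.
\newblock {\em Appl. Math. Comput.}, 39:123--144, 1990.

\bibitem{Parry}
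W.~Parry.
\newblock On the $\beta$-expansions of real numbers.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 11:401--416, 1960.

\bibitem{Renyi}
A.~R\'enyi.
\newblock Representations for real numbers and their ergodic properties.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 8:477--493, 1957.

\bibitem{Rokhlin}
V.~A. Rokhlin.
\newblock Exact endomorphisms of a Lebesgue space.
\newblock {\em Amer. Math. Soc. Transl. Ser. 2}, 39:1--36, 1964.

\bibitem{Suzuki}
S.~Suzuki.
\newblock Invariant density functions of random $\beta$-transformations.
\newblock {\em Ergodic Theory Dynam. Systems}, 39:1099--1120, 2019.

\bibitem{Suzuki2}
S.~Suzuki.
\newblock Absolutely continuous invariant measures for random dynamical systems of beta-transformations.
\newblock arXiv:2303.17521, 2023.

\end{thebibliography}

\end{document}
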